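\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ddeg}{\mathrm{ddeg}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\nw}{\mathrm{nw}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\Tog}{\mathcal{T}}
\newcommand{\half}{\tfrac12}

\title[Toggle CDE intervals of classical type]{The toggle CDE property for weak order intervals of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins showed that the weak order interval below a skew vexillary permutation of balanced shape is toggle CDE, and asked what happens in other Coxeter groups. We determine all toggle CDE weak order intervals in the classical types $A$, $B$ and $D$, together with their edge densities. In types $B$ and $D$, apart from explicit families, the condition is that a signed poset attached to the interval be graded in a suitable sense. We also prove that toggle CDE implies CDE for weak order intervals in every Coxeter group. Homomesies for rowmotion and enumerations of $0$-Hecke words follow.
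\end{abstract}

\maketitle

\section{Introduction}

Fix an element $w$ of a Coxeter group $W$. One can draw a random element $u$ of the weak order interval $[e,w]$ by giving all elements the same chance. One can also draw a uniformly random reduced word for $w$, cut it at a uniformly random place, and multiply out the prefix. The expected number of descents of $u$ usually depends on the procedure. For some $w$ it does not, because it takes a single value on a whole family of ``toggle-symmetric'' distributions. We find all such $w$ when $W$ is of classical type.

\begin{definition}[{\cite{RTY}}]
The \emph{down-degree} $\ddeg(u)$ of an element of a finite poset is its number of lower covers. The poset has \emph{coincidental down-degree expectations}, or \emph{is CDE}, if $\ddeg$ has the same mean under the uniform distribution as under the \emph{maxchain} distribution, which weights each element by the number of maximal chains through it. The uniform mean is called the \emph{edge density}.
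\end{definition}

We recall how the subject developed. The first examples were the intervals of Young's lattice below rectangles, which arose in Brill--Noether theory~\cite{CLPT}. Chan, Haddadan, Hopkins and Moci~\cite{CHHM} extended this to balanced skew shapes. They proved the stronger property now called \emph{toggle CDE} (\emph{tCDE}): the mean down-degree is the same for every toggle-symmetric distribution. Hopkins~\cite{Hop17} treated certain shifted shapes and the minuscule lattices, and Rush~\cite{Rush} gave a uniform proof for the latter. All these lattices are distributive.

Reiner, Tenner and Yong~\cite{RTY} found nondistributive CDE intervals in the weak order of $\mathfrak S_n$ and conjectured that there are more. Hopkins used Barnard's edge labeling~\cite{Bar} to define tCDE for semidistributive lattices, and settled the conjecture as follows.

\begin{thm}[{\cite{Hop18}}]\label{thm:hopkins}
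If the Rothe diagram of $w\in\mathfrak S_n$ is, up to permuting rows and columns, a balanced skew shape of height $a$ and width $b$, then $[e,w]$ is tCDE and CDE, and its edge density is $ab/(a+b)$.
\end{thm}

The toggle method has since been developed further for distributive lattices~\cite{DHPP,MP,ADM}, and down-degree homomesy has been studied for Tamari-like lattices~\cite{Tamari}. Hopkins asked in~\cite[\S7.5]{Hop18} for an analog of Theorem~\ref{thm:hopkins} in other types. Our main result answers this question for the classical groups with a condition that is both necessary and sufficient.

Every weak order interval is isomorphic to some $[e,w]$. By Proposition~\ref{prop:product} we may assume that $W$ is irreducible and that $w$ has \emph{full support}, meaning that every generator occurs in its reduced words. The terms below are defined in Section~\ref{sec:classes}. Roughly, a permutation is \emph{balanced} if its maximal increasing subsequences all satisfy one linear equation. A signed permutation is \emph{graded of height $h$} if the lower part of its poset of noninversions has a rank function that places the middle of the poset at level $h$.

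\begin{thm}\label{thm:main}
Let $w$ have full support.
\begin{enumerate}[\rm(A)]
\item Let $w\in\mathfrak S_n$, $n\ge2$. Then $[e,w]$ is tCDE if and only if $w$ is balanced. The edge density is then $ab/(a+b)$, with $a,b$ as in Definition~\ref{def:balanced}.
\item Let $w\in B_n$, $n\ge2$. If $w$ is unfoldable, then $[e,w]\cong[e,w^\flat]$ for an explicit permutation $w^\flat$, to which \textup{(A)} applies. Otherwise, and in particular whenever $w$ has at least two negative entries, $[e,w]$ is tCDE if and only if $w$ is graded.
\item[\rm(D)] Let $w\in D_n$, $n\ge4$. Then $[e,w]$ is tCDE if and only if $w$ is graded or $[e,w]$ is a double-tailed diamond.
\end{enumerate}
The edge density is $(n-h)/2$ for a graded element of height $h$, and $1$ for a double-tailed diamond.
\end{thm}

The main content lies in (B) and (D). Part (A) is needed for (B) and for elements without full support. The six exceptional finite groups $E_6,E_7,E_8,F_4,H_3,H_4$ are not classified here. Our second result has no restriction on the type.

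\begin{thm}\label{thm:cde}
In any Coxeter group, the maxchain distribution on $[e,w]$ is toggle-symmetric. Hence every tCDE weak order interval is CDE.
\end{thm}

For $\mathfrak S_n$ this is proved in~\cite[\S4.3]{Hop18}. Barnard suggested that it should extend to finite groups by way of shards; see~\cite[\S7.3]{Hop18}.

The proofs in~\cite{CHHM,Hop17,Hop18} use ``rook'' statistics to exhibit a solution of a certain linear system. We instead analyze an arbitrary solution. We show that it is controlled by a few numbers, called slopes, and that in types $B$ and $D$ the end of the Coxeter diagram usually forces every slope to be $\half$.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:classes} introduces the elements named in Theorem~\ref{thm:main}. Section~\ref{sec:toggle} treats arbitrary Coxeter groups and proves Theorem~\ref{thm:cde}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} gives applications, and Section~\ref{sec:future} lists open problems.

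\section{Background on weak order and signed permutations}\label{sec:background}

\subsection{Weak order}
Our reference is~\cite[Chapters 3 and 8]{BB}. Let $\Inv(u)$ be the set of reflections $t$ with $\ell(tu)<\ell(u)$. In weak order, $u\le v$ if and only if $\Inv(u)\subseteq\Inv(v)$. Throughout, $L=[e,w]$. For a generator $s$, the edge between $u$ and $us$ \emph{has reflection} $usu^{-1}$. If $u\in L$, then $us\in L$ exactly when this reflection lies in $\Inv(w)$. Since $L$ is a lower set, its intersection with a parabolic coset $uW_J$ is connected by edges coming from $J$.

\subsection{The classical groups}
In $\mathfrak S_n$ the set of \emph{letters} is $X=\{1,\dots,n\}$, and the \emph{word} of $u$ is $u(1)\cdots u(n)$. In $B_n$ and $D_n$ we put $X=\{\pm1,\dots,\pm n\}$ and call $\bar x=-x$ the \emph{opposite} of $x$. The word of $u$ is then $u(\bar n)\cdots u(\bar1)u(1)\cdots u(n)$, and its \emph{entries} are the terms of the \emph{window} $[u(1),\dots,u(n)]$. We have $u\le w$ if and only if any two letters that are out of order in $u$ are out of order in $w$, where opposite letters are not compared in type $D$.

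Put $d=n$ in types $A,B$ and $d=n-1$ in type $D$. An element is determined by the first $d$ letters $x_1\cdots x_d$ of its word. For $i<d$, let $\sigma_i$ be the generator that exchanges $x_i$ and $x_{i+1}$. The remaining generators are \emph{terminal}. Type $B$ has one, which negates $x_d$. Type $D$ has two, which commute and replace $x_d$ by one or the other of the two middle letters. Terminal generators commute with $\sigma_1,\dots,\sigma_{d-2}$.

Define a poset $P=P_w$ on $X$ by letting $x\prec y$ if $x<y$ and $x$ is to the left of $y$ in the word of $w$. In type $D$, we then delete those relations $\bar z\prec z$ that are covers. Negation reverses $\prec$. The words ``above,'' ``below,'' ``minimal'' and ``maximal'' refer to $\prec$, and $x\parallel y$ means that $x$ and $y$ are incomparable. Describing intervals by such posets is standard; see~\cite{BW,Rei,KS}.

A set of letters is \emph{admissible} if it is an order ideal of $P$ with at most $d$ elements, no two of them opposite. We write $Sx$ for $S\cup\{x\}$ when $x\notin S$, and $S-x$ for $S\setminus\{x\}$.

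\begin{lemma}\label{lem:words}
\begin{enumerate}[\rm(a)]
\item A sequence of $d$ distinct letters begins the word of an element of $L$ if and only if all its initial segments are admissible. Every admissible set is such a segment.
\item In types $B$ and $D$, a set $Y=\overline Y$ is convex in $P$ if and only if $X=S\sqcup Y\sqcup\overline S$ for some order ideal $S$. We call $S$ a \emph{base} for $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) If $S$ is an ideal, then $\overline S$ is a filter, so $Y$ is convex. Conversely, let $Y$ be convex. A letter outside $Y$ is below some letter of $Y$, above some letter of $Y$, or incomparable with all of $Y$, and these cases are exclusive. The letters of the first kind and the negative letters of the third kind form a base.

(a) The elements of $L$ are those whose words are linear extensions of $P$. (In type $D$, a surviving relation $\bar z\prec z$ follows from other relations by transitivity.) So their initial segments of length at most $d$ are admissible. Conversely, if these segments are admissible, their negatives are filters. In type $D$ the two middle letters then form a convex set, so they are incomparable. Thus the whole word is a linear extension. Finally, an admissible set $S$ with $|S|<d$ can be enlarged by a minimal letter of $X\setminus(S\cup\overline S)$.
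\end{proof}

\section{Balanced, graded and unfoldable elements}\label{sec:classes}

\subsection{Balanced permutations}
Let $C$ be an increasing subsequence of a permutation that is maximal under inclusion. A letter outside $C$ is either \emph{northwest} of $C$, meaning larger than and to the left of some letter of $C$, or \emph{southeast} of $C$, meaning smaller than and to the right of some letter of $C$. It cannot be both. Let $\nw(C)$ and $\se(C)$ count the two kinds.

\begin{definition}\label{def:balanced}
Let $e\ne w\in\mathfrak S_n$. Let $a$ be the number of letters that are not right-to-left minima, and $b$ the number that are not left-to-right maxima. We call $w$ \emph{balanced} if
\[ \frac{\nw(C)}a+\frac{\se(C)}b=1 \]
for every maximal increasing subsequence $C$.
\end{definition}

The permutations in Theorem~\ref{thm:hopkins} are balanced. Indeed, write inversions as pairs of letters $(i,j)$ with $i<j$. In~\cite{Hop18}, $(i,j)$ is called \emph{cross-saturated} if $(i',j')$ is an inversion whenever $(i,j')$ and $(i',j)$ are. For such an inversion, exactly one of ``$i$ is southeast of $C$'' and ``$j$ is northwest of $C$'' holds: both together would produce an inversion inside $C$, and if the first fails then the second holds. By~\cite[\S5.3]{Hop18}, the cross-saturated inversions carry coefficients with sum $a$ in each nonempty row, sum $b$ in each nonempty column, and total $ab$. Summing gives $a\,\se(C)+b\,\nw(C)=ab$.

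\subsection{Graded signed permutations}
Let $w$ lie in $B_n$ or $D_n$. A letter is \emph{low} if it belongs to an admissible set. A \emph{core} is a convex set $Y=\overline Y$ having two letters in type $B$ and four letters in type $D$. Up to renaming letters, the cores are as follows.
\[
\begin{array}{l|l|l}
 & \text{type }B & \text{type }D\\ \hline
\text{point} & y\prec\bar y & y\prec z\prec\bar y,\ \ y\prec\bar z\prec\bar y\\
\text{edge} & y\parallel\bar y & y\prec\bar z,\ \ z\prec\bar y,\ \text{ no other relations}\\
\text{square} & & \text{an antichain}
\end{array}
\]
A base for a core $Y$ has $d-1$ letters. The elements of $L$ that begin with a fixed linear extension of the base are indexed by their $d$th letter, which can be any minimal letter of $Y$. They form a point, an edge or a square in the Hasse diagram, which explains the names.

\begin{definition}\label{def:graded}
We call $w$ \emph{graded of height $h$} if there is a function $r$ on the low letters such that:
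\begin{enumerate}[(i)]
\item $r(x)=0$ if $x$ is minimal in $P$, and $r(y)=r(x)+1$ if $y$ covers $x$;
\item for every core $Y$, the mean of $r$ over the minimal letters of $Y$, plus the length of a longest chain in $Y$, equals $h$;
\item $r$ is constant on each square.
\end{enumerate}
Here a chain with $k$ letters has length $k-1$.
\end{definition}

\begin{example}\label{ex:B}
Suppose that all entries of $w\in B_n$ are negative, so that the left half of its word is a permutation $\pi\in\mathfrak S_n$. Then $P$ is the disjoint union of $P_\pi$ and its dual. Hence $w$ is graded if and only if all maximal increasing subsequences of $\pi$ have the same number $k$ of letters. In that case $h=(k-1)/2$, and the edge density is $(2n+1-k)/4$. The extremes $k=n$ and $k=1$ give the shifted staircase and the whole weak order. In between, $w=[\bar2,\bar3,\bar1]$ has $k=2$, and $L$ has $16$ elements and $20$ edges. This interval contains an octagon, so it does not occur in type $A$.
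\end{example}

\begin{example}
For $w=[1,\bar2,\bar4,5,3]\in D_5$, the low letters are $\bar3,\bar5$ of rank $0$ and $\pm1,\pm2,\pm4$ of rank $1$. All cores are squares and $h=1$. The interval has $52$ elements and $104$ edges.

For $w=[4,3,\bar2,5,\bar1]\in D_5$, the low letters are $1,\bar5$ of rank $0$, then $2,\bar3,\bar4$ of rank $1$, and $\bar2$ of rank $2$. All cores are edges and $h=2$. The interval has $20$ elements and $30$ edges.
\end{example}

\subsection{The remaining families}
A \emph{double-tailed diamond} is the ordinal sum of a nonempty chain, a two-element antichain, and a nonempty chain. The two chains may have different lengths.

For $w\in B_n$, let $Q$ be the set of negative letters in the left half of its word, and $N$ the set of positive letters there.

\begin{definition}
We call $w\in B_n$ \emph{unfoldable} if it has exactly one negative entry $\bar v$ and one of the following holds, where $k\ge1$.
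\begin{enumerate}[(U1)]
\item All entries before $\bar v$ exceed $v$. In this case put $Z=\{v,\bar v\}$.
\item The window begins $1,\dots,k,\bar v$. Put $Z=\{0,1,\dots,k,\bar v\}$.
\item The window begins $1,\dots,k$, and $v=k+1$. Put $Z=\{0,1,\dots,k,v\}$.
\end{enumerate}
Insert $0$ in the middle of the word of $w$ and keep only the letters in $Q\cup Z$. Let $w^\flat$ be the permutation with the same relative order. If two cases apply, either may be used.
\end{definition}

\begin{prop}\label{prop:unfold}
If $w$ is unfoldable, then $[e,w]\cong[e,w^\flat]$. If $w$ has full support, so does $w^\flat$.
\end{prop}

\begin{proof}
Apply the same restriction to the word of each $u\in L$.

In case (U1), each letter of $Q$ lies below $v$ or $\bar v$. So every linear extension of $Q\cup Z$ ends in $v$ or $\bar v$, and dropping that letter leaves the left half of an element of $L$.

In the other cases, let $p$ be the one of $\pm v$ that is kept. The chain $\bar k\prec\dots\prec\bar1$ and the letter $\bar p$ lie above the rest of $Q$. So an element of $L$ either has a linear extension of $Qp$ as its left half, or is specified by a linear extension of $Q$ and one of the $k+1$ positions of $p$ among $1,\dots,k$.

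In every case, restriction is therefore a bijection onto $[e,w^\flat]$. It matches covers with exchanges of adjacent increasing letters. In (U1) it also matches the generators. In (U2) and (U3), the letter $p$ visits all positions from $n-k$ on, and a $\sigma_i$-edge with $i<n-k$ remains a $\sigma_i$-edge. This proves the claim about support.
\end{proof}

\section{Toggle-symmetric distributions for Coxeter groups}\label{sec:toggle}

In this section $W$ is any Coxeter group. Restricting to the support of $w$, we may take its rank to be finite.

\subsection{The canonical edge labeling}
Let $u\lessdot v$ have reflection $t$. By~\cite[Theorem 8.1]{RS}, the set $\{z\le v:t\in\Inv(z)\}$ has a unique minimal element $\gamma(u\lessdot v)$. This set equals $\{z:u\vee z=v\}$, so $\gamma$ is the labeling used in~\cite{Bar,Hop18}. By minimality, the label has a unique lower edge, and that edge has reflection $t$. In particular, the edges at any one element have distinct labels.

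Let $\Tog_p^+(u)$ and $\Tog_p^-(u)$ indicate whether $u$ has an upper edge, respectively a lower edge, in $L$ with label $p$. Put $\Tog_p=\Tog_p^+-\Tog_p^-$. A distribution on $L$ is \emph{toggle-symmetric} if every $\Tog_p$ has mean zero. The uniform distribution is an example. We call $L$ \emph{tCDE} if $\ddeg$ has the same mean under all toggle-symmetric distributions.

A \emph{polygon} is a coset of a rank two standard parabolic subgroup that is contained in $L$. Each of its two lowest edges has the same reflection as one of its two highest edges. We say that two such edges are \emph{paired}.

\begin{lemma}\label{lem:labels}
\begin{enumerate}[\rm(a)]
\item If $u\lessdot v$ and $u'\lessdot v'$ have the same reflection and $v\le v'$, then they have the same label.
\item A function on the edges of $L$ depends only on the label if and only if it agrees on paired edges.
\end{enumerate}
\end{lemma}

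\begin{proof}
In (a), minimality gives $\gamma(u'\lessdot v')\le\gamma(u\lessdot v)\le v$, and then minimality of $\gamma(u\lessdot v)$ gives equality. In particular, paired edges have equal labels.

Now take any edge $u\lessdot v$. If $v$ has a second descent, then $v$ is the top of a polygon in which our edge is paired with a lower one. Repeating this, we reach an edge whose top has only one descent. That top is the label. So any two edges with the same label are joined by a sequence of pairings.
\end{proof}

\subsection{The maxchain distribution}
The following bijection is a variant of the one in~\cite[\S4.3]{Hop18}.

\begin{proof}[Proof of Theorem~\ref{thm:cde}]
Fix $t\in\Inv(w)$. Consider a maximal chain $u_0\lessdot\dots\lessdot u_\ell$ with a marked element $u_i$ such that $u_i\lessdot tu_i$. There is a unique $j\ge i$ with $u_{j+1}=tu_j$. The sequence
\[ u_0,\dots,u_i,\ tu_i,\dots,tu_j,\ u_{j+2},\dots,u_\ell \]
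is a path of length $\ell(w)$ from $e$ to $w$ in the Cayley graph, so it is a maximal chain. Mark its element $tu_j$, which has a lower edge with reflection $t$.

This is a bijection onto the maximal chains with a marked element having such a lower edge. To invert it, locate the step with reflection $t$ and apply $t$ to the portion between that step and the mark. The edges $u_i\lessdot tu_i$ and $u_j\lessdot tu_j$ have the same label by Lemma~\ref{lem:labels}(a). Hence $\Tog_p^+$ and $\Tog_p^-$ have the same maxchain mean for every $p$.
\end{proof}

\subsection{Weightings}
A \emph{weighting of total $c$} assigns a real number $\omega(u,s)$ to each $u\in L$ and each generator $s$, so that:
\begin{enumerate}[(W1)]
\item $\omega(u,s)=0$ if $us\notin L$, and $\omega(u,s)+\omega(us,s)=1$ otherwise;
\item paired edges have the same weight at their lower ends;
\item $\sum_s\omega(u,s)=c$ for all $u\in L$.
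\end{enumerate}
For distinct commuting generators $s,s'$ we then have
\begin{equation}\label{eq:commute}
\omega(us',s)=\omega(u,s)\qquad\text{whenever }u,us'\in L.
\end{equation}
Indeed, the two $s$-edges have the same reflection, so they are either both absent from $L$ or paired.

\begin{prop}\label{prop:weight}
The interval $L$ is tCDE with edge density $c$ if and only if it has a weighting of total $c$.
\end{prop}

\begin{proof}
The first step is familiar from the distributive case; compare~\cite{Hop17,DHPP}. The uniform distribution is toggle-symmetric and everywhere positive, so the toggle-symmetric distributions span the annihilator of the $\Tog_p$. Thus $L$ is tCDE with density $c$ if and only if $\ddeg+\sum_p\beta_p\Tog_p=c$ for some reals $\beta_p$. This equation reads
\[ \sum_p\bigl(\beta_p\Tog_p^++(1-\beta_p)\Tog_p^-\bigr)=c. \]
Give an edge with label $p$ the weight $\beta_p$ at its lower end and $1-\beta_p$ at its upper end. By Lemma~\ref{lem:labels}(b), solutions correspond exactly to weightings.
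\end{proof}

\begin{example}\label{ex:diamond}
In a double-tailed diamond, give the lower end of an edge weight $1$ in the lower tail, $\half$ in the square, and $0$ in the upper tail. This is a weighting of total $1$.
\end{example}

\begin{prop}\label{prop:product}
Let $w=w_1w_2$, where the supports of $w_1$ and $w_2$ are disjoint and commute. Then $[e,w]$ is tCDE if and only if both $[e,w_i]$ are, and the edge densities add.
\end{prop}

\begin{proof}
We have $L=[e,w_1]\times[e,w_2]$, and weightings of the factors combine to a weighting of $L$. Conversely, by~\eqref{eq:commute}, the weights at $u_1u_2$ of the generators in the support of $w_i$ depend only on $u_i$. The two partial sums add up to a constant, so each is constant.
\end{proof}

\section{The classification of tCDE intervals}\label{sec:main}

From now on $w$ has full support in one of the groups of Theorem~\ref{thm:main}.

\subsection{Flux and slopes}
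Suppose that $\omega$ is a weighting of total $c$. For $u\in L$ with word $x_1x_2\cdots$ and for $i\le d$, define the \emph{flux}
\[ G_{x_i}(\{x_1,\dots,x_{i-1}\})=\sum_{j<i}\omega(u,\sigma_j). \]
We check that this depends only on the displayed data. Elements sharing these data are connected by edges of two kinds. The first kind uses $\sigma_j$ with $j\le i-2$. By~\eqref{eq:commute} it preserves every weight outside the sum, so by (W3) it preserves the sum. The second kind occurs only for $i<d$, and uses $\sigma_j$ with $j>i$ or a terminal generator. It preserves every term of the sum.

So $G_x(S)$ is defined whenever $S$ and $Sx$ are admissible. With $S=\{x_1,\dots,x_{i-1}\}$ we have
\begin{equation}\label{eq:flux}
\omega(u,\sigma_i)=G_{x_{i+1}}(Sx_i)-G_{x_i}(S).
\end{equation}
A \emph{mobile pair} consists of two incomparable letters that lie in a common admissible set.

\begin{prop}\label{prop:flux}
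There are numbers $m_{xy}$, indexed by ordered mobile pairs, such that the following hold whenever the terms are defined.
\begin{enumerate}[\rm(F1)]
\item $G_x(\varnothing)=0$, and $G_y(Sx)=G_x(S)$ if $x\prec y$.
\item $G_x(Sy)=G_x(S)+m_{xy}$, and $m_{xy}+m_{yx}=1$.
\item Call $m_{yx}$ the \emph{slope} of the mobile pair $x<y$. Mobile pairs $\{x,z\}$ and $\{y,z\}$ in a common admissible set have the same slope. If moreover $x\prec y$, then $m_{xz}=m_{yz}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m_{xy}(S)=G_x(Sy)-G_x(S)$. Then~\eqref{eq:flux} and (W1) give (F1) and $m_{xy}(S)+m_{yx}(S)=1$.

Suppose that $S$ has a maximal letter $z$ lying below neither $x$ nor $y$. Put $R=S-z$ and
\[ \Delta_x=G_x(Ryz)-G_x(Ry)-G_x(Rz)+G_x(R), \]
and define $\Delta_y,\Delta_z$ symmetrically. Since $\Delta_x=m_{xy}(Rz)-m_{xy}(R)$, we get $\Delta_x+\Delta_y=0$. Likewise $\Delta_y+\Delta_z=\Delta_z+\Delta_x=0$, so all three vanish. Thus we may shrink $S$ to the set of letters below $x$ or $y$ without changing $m_{xy}(S)$. This proves (F2).

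For (F3), suppose first that $y$ covers $x$ or that $x\parallel y$. Remove $x,y,z$ from the ideal they generate, and continue a linear extension of the remainder either by $xyz$ or by $zxy$. By~\eqref{eq:flux}, the two weights for exchanging $x$ and $y$ differ by $m_{yz}-m_{xz}$.

If $y$ covers $x$, both weights are zero. Following a saturated chain gives $m_{xz}=m_{yz}$ whenever $x\prec y$. In that case $z$ is not numerically between $x$ and $y$, so the slopes agree.

If $x\parallel y$, the orderings of the three letters form a hexagon. The two edges exchanging $x$ and $y$ are paired unless $z$ is numerically between them. Naming the letters so that $x<y<z$, we obtain $m_{xz}=m_{yz}$ and $m_{yx}=m_{zx}$. So all three slopes agree.
\end{proof}

The \emph{blocks} of an admissible set are the components of its incomparability graph. The set is the ordinal sum of its blocks, and the \emph{top block} contains all its maximal letters. By (F3), a block with more than one letter has a well-defined slope. Such a block is \emph{nontrivial}.

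\begin{lemma}\label{lem:chain}
Let $C$ be a maximal chain of an admissible set $S$, with top letter $x$. Then $G_x(S-x)$ is a sum over the letters $z\in S\setminus C$. If the block of $z$ has slope $\alpha$, then $z$ contributes $\alpha$ when it is southeast of $C$ and $1-\alpha$ when it is northwest of $C$.
\end{lemma}

\begin{proof}
The stated contribution is $m_{yz}$ for any $y\in C$ with $y\parallel z$. Use induction on $|S|$. If $S$ has a maximal letter $z\neq x$, remove it using (F2). Otherwise remove $x$ using (F1).
\end{proof}

\begin{lemma}\label{lem:link}
If $S$ is admissible and $0<|S|<d$, then some letter $y$ with $Sy$ admissible is incomparable with a maximal letter of $S$. Consequently, every slope is the slope of the top block of an admissible set of size $d$.
\end{lemma}

\begin{proof}
By full support, the set of the first $|S|$ letters is not constant on $L$. As $L$ is connected, some edge changes this set from $S$ to something else. That edge is a $\sigma_{|S|}$-edge, which gives the first claim. A mobile pair lies in the top block of the ideal it generates, and it stays in the top block when we add such a letter $y$.
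\end{proof}

\subsection{Type $A$}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(A)}]
Given a weighting, all slopes have one value $\alpha$ by Lemma~\ref{lem:link}. Also $G_x(X-x)=c$ for every maximal $x$. So Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:A}
\alpha\,\se(C)+(1-\alpha)\,\nw(C)=c
\end{equation}
for all maximal chains $C$. The left-to-right maxima and the right-to-left minima give $\alpha b=c=(1-\alpha)a$. Hence $c=ab/(a+b)$ and $w$ is balanced.

Conversely, if $w$ is balanced, then~\eqref{eq:A} holds with $\alpha=a/(a+b)$ and $c=ab/(a+b)$. Define $G_x(S-x)$ by the formula of Lemma~\ref{lem:chain}, with all slopes $\alpha$. To see that the choice of $C$ is irrelevant, extend two choices by the same saturated chain $C^+$ from $x$ to a maximal letter of $P$. A letter outside $S\cup C^+$ is incomparable with a letter of $C^+$, so it contributes equally to~\eqref{eq:A} for both choices. Hence the contributions from $S$ agree too.

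Now (F1), (F2) and $G_x(X-x)=c$ hold by construction, so the weights~\eqref{eq:flux} satisfy (W1) and (W3). They clearly agree on the paired edges of a square. They agree on those of a hexagon because $m_{xz}=m_{yz}$ when $z$ is not numerically between $x$ and $y$.
\end{proof}

\subsection{Graded elements are tCDE}
Consider a weighting in type $B$ or $D$, and a core with base $S$. At an element indexed by a minimal letter $y$ of the core, the terminal weights sum to $c-G_y(S)$. So (W1) and~\eqref{eq:commute} give
\begin{equation}\label{eq:core}
\begin{aligned}
G_y(S)&=c &&\text{for a point with minimal letter }y,\\
G_y(S)+G_z(S)&=2c-1 &&\text{for an edge with minimal letters }y,z,\\
G_y(S)+G_{\bar y}(S)&=2c-2 &&\text{for each letter $y$ of a square.}
\end{aligned}
\end{equation}
Subtracting the terminal sums at $y$ and $z$ shows that a terminal edge replacing $y$ by $z$ has, at its $y$ end, the weight
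\begin{equation}\label{eq:terminal}
\half\bigl(1+G_z(S)-G_y(S)\bigr).
\end{equation}

\begin{prop}\label{prop:graded}
\begin{enumerate}[\rm(a)]
\item If all slopes of a weighting are $\half$, then $G_x(S)=\half(|S|-r(x))$ for a function $r$ satisfying \textup{(i)} and \textup{(ii)} of Definition~\ref{def:graded}, with $h=n-2c$.
\item If $w$ is graded of height $h$, then $L$ is tCDE with edge density $(n-h)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (F2), $|S|-2G_x(S)$ depends only on $x$. Call it $r(x)$. Then (F1) gives (i), and substituting $|S|=d-1$ in~\eqref{eq:core} gives (ii).

(b) Put $c=(n-h)/2$ and $G_x(S)=\half(|S|-r(x))$. Then (F1) and~\eqref{eq:core} hold. Define weights by~\eqref{eq:flux} and~\eqref{eq:terminal}, with weight zero for a terminal generator that leaves $L$. Explicitly,
\[ \omega(u,\sigma_i)=\half\bigl(1+r(x_i)-r(x_{i+1})\bigr), \]
and the terminal edge replacing $y$ by $z$ has weight $\half+\tfrac14(r(y)-r(z))$. Conditions (W1) and (W3) follow.

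Condition (W2) is clear when the paired edges are of the same kind and involve the same letters. Three kinds of polygon remain.

In an octagon of type $B$, the paired $\sigma_{d-1}$-edges exchange $\bar y\bar x$ and $xy$. They have equal weights because $r(x)+r(\bar x)=r(y)+r(\bar y)$.

In a terminal square of type $D$, all weights are $\half$ by (iii).

Finally, a hexagon of type $D$ involving a terminal generator permutes three letters $x,y,z$. Any two of them are minimal in a core, which is an edge or a square. If $x,y$ gave an edge and $x,z$ a square, then $\bar x$ would cover $y$ and $r(x)=r(\bar x)=h$. This would give $r(x)+r(y)=2h-1$, contrary to (ii). So the three cores are of the same kind. Hence $r(x)=r(y)=r(z)$, and all weights in the hexagon are $\half$.
\end{proof}

\subsection{Type $B$}
Fix a weighting for $w\in B_n$. We have $X=Q\sqcup N\sqcup\overline N\sqcup\overline Q$. The set $Q$ is an ideal, and no letter of $\overline Q$ is low. Each letter of $N$ is incomparable with each letter of $\overline N$. By full support, $N\ne\varnothing$.

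\begin{lemma}\label{lem:B}
Every mobile pair inside $N\cup\overline N$ has slope $\half$.
\end{lemma}

\begin{proof}
Let $x<y$ be letters of $N$ such that $y$ covers $x$ or $x\parallel y$. Then $\{\pm x,\pm y\}$ is convex. Choose a base $S$ and write $g_p=G_p(S)$.

If $y$ covers $x$, then~\eqref{eq:core} for the bases $S\bar y$ and $Sx$ gives
\[ g_x+m_{x\bar y}+g_{\bar y}=2c-1=g_x+g_{\bar y}+m_{\bar yx}. \]
So $m_{x\bar y}=\half$. By (F3), the same holds for all $x\prec y$ in $N$. For such $x,y$, the pair $\{x,\bar y\}$ is the only mobile one among $\pm x,\pm y$.

If $x\parallel y$, we have an octagon. Record its elements by the last two letters of the left half. The edges $\bar y\bar x\lessdot\bar yx$ and $y\bar x\lessdot yx$ are paired. Comparing their weights at both ends gives $m_{\bar x\bar y}=m_{\bar xy}$ and $m_{x\bar y}=m_{xy}$. The edges $\bar y\bar x\lessdot\bar x\bar y$ and $xy\lessdot yx$ are also paired. By~\eqref{eq:flux} and~\eqref{eq:core}, their weights are
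\[ 2c-1-g_x-m_{x\bar y}-g_{\bar y}\qquad\text{and}\qquad 2c-1-g_{\bar y}-m_{\bar yx}-g_x. \]
Hence $m_{x\bar y}=m_{xy}=\half$. Finally, \eqref{eq:core} for the bases $Sx$ and $S\bar x$ gives $m_{y\bar x}+m_{\bar y\bar x}=m_{yx}+m_{\bar yx}=1$. The two terms on the left are equal, so both are $\half$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(B)}]
By Propositions~\ref{prop:unfold} and~\ref{prop:graded}, it remains to show that all slopes are $\half$ when $w$ is not unfoldable.

Suppose that $|N|\ge2$. Consider a mobile pair $\{x,p\}$ with $x\in Q$ and $p\in N\cup\overline N$. By (F3) we may lower $p$, without changing the slope, until it is minimal in $N\cup\overline N$. Choose $q\ne\bar p$ in whichever of $N,\overline N$ does not contain $p$. Minimality of $p$ rules out $\bar p\prec q$, so the ideal generated by $Q$, $p$ and $q$ is admissible. Hence $\{x,p\}$ has the slope of $\{p,q\}$, which is $\half$. The top block of an admissible set of size $n$ meets $N\cup\overline N$, so its slope, if it has one, is $\half$. Lemma~\ref{lem:link} finishes this case.

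Suppose that $N=\{v\}$. The admissible sets of size $n$ are $Qv$ and $Q\bar v$. Since (U1) fails, some $x\in Q$ is incomparable with both $v$ and $\bar v$, and we may take $x$ maximal in $Q$. Then $\{x,\bar x\}$ is a point with bases $(Q-x)v$ and $(Q-x)\bar v$. So~\eqref{eq:core} gives $m_{xv}=m_{x\bar v}$. As $\bar v<x<v$, the slopes of the two top blocks add up to $1$. By Lemma~\ref{lem:link}, it suffices to show that they are equal.

The top blocks meet $Q$ in sets $K_v$ and $K_{\bar v}$. Each is a union of topmost blocks of $Q$, so one contains the other. Call the smaller one $K$. If $K$ contains an incomparable pair, the two slopes are equal. Otherwise $K$ is a chain lying above the rest of $Q$, and each of its letters is incomparable with both $v$ and $\bar v$. It follows that the left half of the word ends with $K$, and that $K=\{\bar k,\dots,\bar1\}$ for some $k\ge1$. If $K=K_v$, the rest of $Q$ lies below $v$, so (U2) holds. If $K=K_{\bar v}$, it lies below $\bar v$, so (U3) holds. Both are excluded.
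\end{proof}

\subsection{Type $D$}
Fix a weighting for $w\in D_n$. Put $\delta_{xy}=m_{xy}-\half$, so that $\delta_{yx}=-\delta_{xy}$. Whenever an admissible set $S$ of size $n-3$ has been chosen, we write $g_x=G_x(S)$ and $Y=X\setminus(S\cup\overline S)$.

Let $x,y,z$ be minimal letters of $Y$ with distinct absolute values. Their orderings form a hexagon. With $\kappa=\delta_{xy}+\delta_{yz}+\delta_{zx}$, we claim that
\begin{equation}\label{eq:hex}
g_y-g_x-\delta_{xy}=\begin{cases}-3\kappa&\text{if $z$ is numerically between $x$ and $y$,}\\ \kappa&\text{otherwise.}\end{cases}
\end{equation}
In the second case the two edges exchanging $x$ and $y$ are paired. By~\eqref{eq:flux} and~\eqref{eq:terminal},
\[ g_y+m_{yx}-g_x=\half(1+g_y+m_{yz}-g_x-m_{xz}), \]
which is the claim. The first case follows by adding the second case for the other two pairs.

\begin{lemma}\label{lem:nosquare}
If no core is a square, then all slopes are $\half$.
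\end{lemma}

\begin{proof}
Call an entry of $w$ a \emph{record} if it is smaller in absolute value than all earlier entries. Let the records be $\nu_1,\dots,\nu_k$, with absolute values $\mu_1>\dots>\mu_k=1$. A negative nonrecord and an earlier record of smaller absolute value would give a square, so all nonrecords are positive. Let $R$ be the set of their opposites.

Some $\nu_j$ with $1<j<k$ is negative. Otherwise $w$, or its conjugate by the sign change of $1$, would have no negative entries, and $w$ would not have full support.

We have $x\prec\bar x$ for $x\in R$, and $\mu_j\parallel\bar\mu_j$. The relations among the letters $\pm\mu_j$ are $\bar\mu_i\prec\nu_j$ and $\bar\nu_j\prec\mu_i$ for $i<j$. An admissible set of size $n-1$ is thus a base for some $\{\pm\mu_j\}$, and that base must be
\[ T_j=R\cup\{\bar\mu_i:i<j\}\cup\{\bar\nu_i:i>j\}. \]
Call $j$ \emph{good} if the top block of $T_j$ is trivial or has slope $\half$.

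Let $1<j<k$. Put $S=T_{j-1}\cap T_j\cap T_{j+1}$, $x=\bar\mu_{j-1}$, $y=\bar\mu_j$ and $z=\bar\nu_{j+1}$. Then $x<y<z$, and the top block of $T_j=Sxz$ contains the mobile pair $\{x,z\}$.

Suppose that $\nu_j<0$. Then $x\prec y\prec\bar z$ and $z\prec\bar y\prec\bar x$. The edges with bases $Sx$ and $Sz$ give $g_x+g_z+m_{zx}=g_x+g_z+m_{xz}$, so $j$ is good. If the top block of $T_{j+1}=Sxy$ is nontrivial, then $y\parallel v$ for some $v\in S$, and so $x\parallel v$. By (F3), the pairs $\{v,y\}$, $\{v,x\}$ and $\{x,z\}$ have the same slope. Hence $j+1$ is good. The same argument applies to $T_{j-1}=Sz\bar y$.

Suppose that $\nu_j>0$. Then $x,y,z$ are all minimal in $Y$, and $Sx,Sy,Sz$ are bases of edges. Subtracting the equations for $Sx$ and $Sy$ gives $g_y-g_x=3\delta_{xy}-\kappa$. With~\eqref{eq:hex} this yields $\delta_{xy}=\kappa$. Similarly $\delta_{yz}=\kappa$, and therefore $\delta_{xz}=\kappa$. So the top blocks of $T_{j-1}=Syz$, $T_j$ and $T_{j+1}$ have the same slope.

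Thus some $j$ with $1<j<k$ is good, and both neighbors of every such good index are good. So all indices are good, and Lemma~\ref{lem:link} applies.
\end{proof}

\begin{lemma}\label{lem:square}
Let $Z$ be a square with base $T$, let $x$ be maximal in $T$, and put $S=T-x$. Let $U(x)$ be the set of letters of $Z$ above $x$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $U(x)$ contains two opposite letters, and $m_{xy}=1$ for all $y\in Z\setminus U(x)$.
\item $U(x)=\varnothing$, all mobile pairs in $Y=Z\cup\{\pm x\}$ have slope $\half$, and $g$ is constant on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order on $Y$ is determined by $U(x)$, and there are four cases. In each we expand~\eqref{eq:core} using (F1) and (F2).

\smallskip\noindent\emph{Case 1: $U(x)\supseteq\{z,\bar z\}$.}
The square gives $2g_x=2c-2$. If $y\in Z\setminus U(x)$, then $Sy$ is the base of a point, so $g_x+m_{xy}=c$. Hence (a) holds.

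\smallskip\noindent\emph{Case 2: $U(x)=\varnothing$.}
Now $Y$ is an antichain. For $p,q\in Y$ with $|p|\ne|q|$, the square with base $Sq$ gives
\[ g_p+g_{\bar p}+\delta_{pq}+\delta_{\bar pq}=2c-3. \]
So $\epsilon(p)=\delta_{pq}+\delta_{\bar pq}$ does not depend on $q$. Summing over $\pm q$ gives $\epsilon(p)=-\epsilon(q)$. There are three absolute values, so $\epsilon=0$. Thus $\delta_{\bar pq}=-\delta_{pq}$, $\delta_{\bar p\bar q}=\delta_{pq}$ and $g_p+g_{\bar p}=2c-3$.

Negating the three letters in~\eqref{eq:hex} therefore changes the sign of the difference of the $g$'s and nothing else. So $g$ is constant. Let $p<q<t$ be the positive letters of $Y$. Applying~\eqref{eq:hex} to $p,q,t$ gives $\delta_{pq}=\delta_{qt}=-\kappa$. Applying it to $\bar p,q,t$ gives $-\delta_{pq}=\delta_{qt}$. Hence $\delta_{pq}=\delta_{qt}=\kappa=0$, and then $\delta_{tp}=0$. So (b) holds.

\smallskip\noindent\emph{Case 3: $U(x)=\{\bar p\}$, where $Z=\{\pm p,\pm z\}$.}
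We derive a contradiction. The minimal letters of $Y$ are $x,p,z,\bar z$. The squares with bases $Sx$ and $Sp$ give
\[ g_x+g_p+m_{px}=2c-2=g_x+g_p+m_{xp}, \]
so $\delta_{xp}=0$ and $g_x+g_p=2c-\frac52$. For $q=\pm z$, the edge with base $Sq$ now gives $\delta_{xq}+\delta_{pq}=\half$. The two squares also give
\[ \delta_{xz}+\delta_{x\bar z}=g_z+g_{\bar z}-2c+3=\delta_{pz}+\delta_{p\bar z}. \]
The four $\delta$'s here sum to $1$, so $g_z+g_{\bar z}=2c-\frac52=g_x+g_p$.

The triples $x,p,q$ have $\kappa_q=\delta_{pq}-\delta_{xq}$, and the last display shows that $\kappa_{\bar z}=-\kappa_z$. By~\eqref{eq:hex}, the number $g_p-g_x$ lies in both $\{\kappa_z,-3\kappa_z\}$ and $\{-\kappa_z,3\kappa_z\}$. So $\kappa_z=0$. Then~\eqref{eq:hex} gives $2g_q-g_x-g_p=\delta_{xq}+\delta_{pq}=\half$ for $q=\pm z$. This contradicts $g_z+g_{\bar z}=g_x+g_p$.

\smallskip\noindent\emph{Case 4: $U(x)=\{\bar p,\bar q\}$, where $Z=\{\pm p,\pm q\}$.}
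We again derive a contradiction. The minimal letters of $Y$ are $x,p,q$. The square with base $Sx$ and the edge with base $Sq$ give
\[ g_x+g_p+m_{px}=2c-2,\qquad g_x+g_p+m_{xq}+m_{pq}=2c-1, \]
and the same holds with $p$ and $q$ exchanged. It follows that $\delta_{pq}=0$, that $\delta_{xp}+\delta_{xq}=\half$, and that $g_q-g_p=-\kappa$, where $\kappa=\delta_{xp}-\delta_{xq}$ belongs to the triple $p,q,x$. So~\eqref{eq:hex} forces $\kappa=0$, and
\begin{equation}\label{eq:quarter}
m_{pq}=\half,\qquad m_{px}=m_{qx}=\tfrac14,\qquad g_p=g_q=g_x+\tfrac14.
\end{equation}

Since $n\ge4$, Lemma~\ref{lem:link} provides a maximal letter $v$ of $S$ that is incomparable with one of $x,p,q$. If $v$ were incomparable with two of them, then (F3) in $Sxp$, $Sxq$ and $Spq$ would give the three pairs among $x,p,q$ the same slope, contrary to~\eqref{eq:quarter}. So $v$ lies below two of them, and by (F1) these two have the same value of $g$. Hence $v\prec p$, $v\prec q$ and $v\parallel x$. In particular, $v$ is maximal in $T$.

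If $v\prec\bar p$, then (F1) gives $G_p(T)=G_{\bar p}(T)$. This says $g_p+\frac14=g_x$, which is false. Similarly $v\not\prec\bar q$. So $U(v)=\{p,q\}$, and~\eqref{eq:quarter} applied to $v$ gives $m_{\bar pv}=\frac14$. Now (F3) yields $m_{xv}=m_{\bar pv}=\frac14$ and $m_{vx}=m_{px}=\frac14$, contradicting $m_{xv}+m_{vx}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(D)}]
Sufficiency and the densities come from Proposition~\ref{prop:graded}(b) and Example~\ref{ex:diamond}. For necessity, fix a weighting. If no core is a square, then $w$ is graded by Lemma~\ref{lem:nosquare} and Proposition~\ref{prop:graded}(a). So assume that a square exists, and use the notation of Lemma~\ref{lem:square}.

\smallskip\noindent\emph{Suppose that $U(x)\in\{\varnothing,Z\}$ for all choices of $Z$, $T$ and $x$.}
The four middle letters of any $u\in L$ form a core, and every core arises this way. Only a $\sigma_{n-2}$-edge changes this core. If the core of $u$ is a square and $u\sigma_{n-2}\in L$, then $U(x_{n-2})=\varnothing$, so the new core is a square too. By connectivity, all cores are squares.

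If the top block of an admissible set of size $n-1$ is nontrivial, it has two maximal letters. These can be placed in positions $n-2$ and $n-1$, so their slope is $\half$ by Lemma~\ref{lem:square}(b). Thus all slopes are $\half$, and Proposition~\ref{prop:graded}(a) gives (i) and (ii). For any square, Lemma~\ref{lem:link} provides $x$ with $U(x)=\varnothing$. Then $g$ is constant on the square, which gives (iii). So $w$ is graded.

\smallskip\noindent\emph{Suppose that $U(x)\notin\{\varnothing,Z\}$ for some $Z$, $T$ and $x$.}
By Lemma~\ref{lem:square} we may write $Z=\{\pm y,\pm z\}$ with $x\prec\pm z$, $x\parallel y$ and $m_{xy}=1$. We claim that every other maximal letter $x'$ of $T$ also lies below $\pm z$. If $U(x')=\varnothing$, then $\{x',y\}$ has slope $\half$, contradicting (F3) in $Ty$. So if the claim fails, then $x'\prec\pm y$ and, say, $x'\parallel z$ with $m_{x'z}=1$. But then (F3) gives $m_{xx'}=m_{zx'}=0$ and $m_{x'x}=m_{yx}=0$, which is impossible.

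Hence all of $T$ lies below $\pm z$. The admissible sets of size $n-1$ are therefore the sets $Tp$ with $p\in Z$. By Lemmas~\ref{lem:square}(a) and~\ref{lem:link}, every slope is $0$ or $1$.

Suppose that $T$ has a nontrivial block $K$, of slope $\alpha$. Apply Lemma~\ref{lem:chain} to two maximal chains of $Tz$ that agree outside $K$, one using the left-to-right maxima of $K$ and the other its right-to-left minima. This gives $\alpha b'=(1-\alpha)a'$ with $a',b'>0$, a contradiction. So $T$ is a chain.

The elements of $L$ are now obtained by appending $\pm z$ to this chain or by inserting $\pm y$ into it. The Hasse diagram is therefore a square with a path, possibly trivial, attached at each of two opposite corners. The free end of a nontrivial path must be $e$ or $w$. So $L$ is a double-tailed diamond.
\end{proof}

\section{Down-degree homomesy and $0$-Hecke words}\label{sec:apps}

\emph{Rowmotion} sends $u\in L$ to the unique element whose lower labels are the upper labels of $u$; see~\cite{Bar,TW}. A \emph{$0$-Hecke word} for $w$ is a word in the generators that multiplies out to $w$ when every letter that would decrease the length is skipped.

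\begin{cor}
Let $[e,w]$ be one of the tCDE intervals of Theorem~\ref{thm:main}, with edge density $c$. Then $[e,w]$ is CDE, and the mean number of descents along every rowmotion orbit is $c$. The number of $0$-Hecke words for $w$ of length $\ell(w)+1$ is $c\,(\ell(w)+1)$ times the number of reduced words for $w$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:cde}. For the second, $\Tog_p^+(u)=\Tog_p^-(\mathrm{row}(u))$, so the uniform distribution on an orbit is toggle-symmetric. This observation is due to Striker~\cite{Str} for distributive lattices; see also~\cite[\S6.2]{Hop18}. For the third, argue as in~\cite{RTY}: such a word arises in exactly one way by inserting, after a prefix of a reduced word, a descent of that prefix. So the count is the total down-degree over all maximal chains.
\end{proof}

For example, the element $[\bar2,\bar3,\bar1]$ of Example~\ref{ex:B} has length $7$ and has $7$ reduced words. It therefore has $\frac54\cdot8\cdot7=70$ such words of length $8$.

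\section{Future directions}\label{sec:future}

\subsection{Exceptional types}
A dihedral interval is either a chain, which is an interval of type $A$ and is tCDE, or a polygon, where all weights can be taken to be $\half$. So among the finite irreducible groups only $E_6,E_7,E_8,F_4,H_3$ and $H_4$ remain. For these, Proposition~\ref{prop:weight} reduces the classification to a finite computation, which we have not carried out. A description of the tCDE elements that does not depend on the type would be preferable.

\subsection{Infinite groups}
Section~\ref{sec:toggle} applies to all Coxeter groups. The classical affine groups have models as periodic permutations, so they are natural next cases for the flux method.

\subsection{CDE without tCDE}
The necessity statements in Theorem~\ref{thm:main} concern only the toggle property. It would be interesting to understand which of the remaining intervals in types $B$ and $D$ are nevertheless CDE.

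\end{document}
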